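# A short proof of the Kalton–Montgomery-Smith theorem on submeasures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kalton and Montgomery-Smith proved that a normalized submeasure with a lower $p$-estimate dominates a measure of mass at least $2(2^p-1)^{-1/p}-1$. By a separate argument they proved a dual theorem for supermeasures. We obtain both theorems, with strictly better constants, from one inequality with a short elementary proof. For submeasures our bound is $p^{-1-1/p}$. It is asymptotically sharp as $p\to\infty$, whereas the earlier bound is exponentially small.

## 1. Known and new results

Let $\mathcal A$ be an algebra of subsets of $\Omega$. All set-functions $\phi:\mathcal A\to[0,\infty)$ considered here are monotone and vanish at $\emptyset$. We call $\phi$ a *submeasure* if
$$\phi(A\cup B)\le\phi(A)+\phi(B)\qquad\text{for all disjoint }A,B\in\mathcal A.$$
It is a *supermeasure* if the reverse inequality always holds, and a *measure* if equality always holds. Its *mass* is $\phi(\Omega)$, and it is *normalized* if its mass is $1$. It has a *lower $p$-estimate* if $\phi^p$ is a supermeasure, and an *upper $p$-estimate* if $\phi^p$ is a submeasure. Put
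$$K_p=\frac{2}{(2^p-1)^{1/p}}-1 .$$

The main theorem of Kalton and Montgomery-Smith and its dual are as follows.

**Theorem A** ([2, Theorem 2.1]). *Let $1<p<\infty$, and let $\phi$ be a normalized submeasure with a lower $p$-estimate. Then there is a measure $\lambda\le\phi$ with $\lambda(\Omega)\ge K_p$.*

**Theorem B** ([2, Theorem 2.2]). *Let $0<s<1$, and let $\psi$ be a normalized supermeasure with an upper $s$-estimate. Then there is a measure $\mu\ge\psi$ with $\mu(\Omega)\le K_s$ which is $\psi$-continuous, meaning that $\psi(A_n)\to0$ implies $\mu(A_n)\to0$.*

These theorems underlie the convexity and factorization results for quasi-Banach spaces in [2]. The existence of some nonzero $\lambda$ in Theorem A also follows from the earlier theorem of Kalton and Roberts [3] on uniformly exhaustive submeasures, which is proved using concentrators. I know of no proof of the quantitative statements other than those in [2], and of no earlier improvement of the constants.

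We prove the following.

**Theorem 1.** *Let $1<p<\infty$, and let $\phi$ be a normalized submeasure with a lower $p$-estimate. Then there is a measure $\lambda$ such that, for every $A\in\mathcal A$,*
$$\lambda(A)\le\phi(A)\qquad\text{and}\qquad \phi(A)^p\le p^{p+1}\,\lambda(\Omega)^{p-1}\,\lambda(A).\tag{1}$$

Thus a single measure lies below $\phi$ and, after scaling, above $\phi^p$. This gives Theorem A with $p^{-1-1/p}>K_p$ in place of $K_p$. It also gives Theorem B with $s^{-1-1/s}<K_s$ in place of $K_s$, and with an explicit modulus of continuity.

Section 2 proves Theorem 1, and Section 3 reads off Theorems A and B. Section 4 compares the proof with the original one. Section 5, which is not needed for the proofs, shows that the constant in Theorem A cannot exceed $1/p$.

## 2. Proof of Theorem 1

It suffices to treat finite algebras. Indeed, each instance of (1), and each equation $\lambda(A\cup B)=\lambda(A)+\lambda(B)$ for disjoint $A,B$, defines a closed subset of the compact space $[0,1]^{\mathcal A}$. Any finitely many of these conditions involve only a finite subalgebra. So, regarding atoms as points, assume that $\Omega$ is finite and $\mathcal A=2^\Omega$.

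Let $\lambda\le\phi$ be a measure of largest possible mass, and write $m=\lambda(\Omega)$.

**Step 1: the lower estimate.** We claim that for every measure $\nu\le\phi$ and every $F\subset\Omega$,
$$\nu(F)^p\le p\,m^{p-1}\lambda(F).\tag{2}$$

Let $1/p+1/q=1$, and let $a,b\ge0$ satisfy $a^q+b^q=1$. By Hölder's inequality and the lower estimate,
$$a\,\lambda(A\setminus F)+b\,\nu(A\cap F)\le\big(\phi(A\setminus F)^p+\phi(A\cap F)^p\big)^{1/p}\le\phi(A).$$
The left side is a measure in $A$, so its mass $a(m-\lambda(F))+b\,\nu(F)$ is at most $m$. Maximizing over $a,b$ gives $(m-\lambda(F))^p+\nu(F)^p\le m^p$. Now (2) follows from the mean value theorem.

In particular, $\lambda(A)=0$ implies $\phi(A)=0$. For $A=\{\omega\}$, apply (2) to the point mass $\nu=\phi(\{\omega\})\delta_\omega$. The general case follows by subadditivity.

**Step 2: subadditivity.** By the last observation, there is a least constant $R$ such that $\phi^p\le R\lambda$. Equality holds at some set $F$ with $\lambda(F)>0$.

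Let $A\subset F$ and put $x=\lambda(A)/\lambda(F)$. Then
$$\phi(F\setminus A)^p\le R\,\lambda(F\setminus A)=(1-x)\,\phi(F)^p.$$
By subadditivity and Bernoulli's inequality $(1-x)^{1/p}\le1-x/p$,
$$\phi(A)\ge\phi(F)-\phi(F\setminus A)\ge\big(1-(1-x)^{1/p}\big)\phi(F)\ge\frac xp\,\phi(F).$$
By monotonicity of $\phi$, this says that the measure
$$\nu(A)=\frac{\phi(F)}{p}\cdot\frac{\lambda(A\cap F)}{\lambda(F)}\qquad(A\subset\Omega)$$
lies below $\phi$. Substituting it in (2) gives $(\phi(F)/p)^p\le p\,m^{p-1}\lambda(F)$. That is, $R\le p^{p+1}m^{p-1}$, which is (1). ∎

## 3. Theorems A and B

**Proof of Theorem A.** Taking $A=\Omega$ in (1) gives
$$\lambda(\Omega)\ge p^{-1-1/p}.$$
This exceeds $K_p$, because two applications of Bernoulli's inequality give
$$K_p=\Big(1+\frac1{2^p-1}\Big)^{1/p}-1\le\frac1{p(2^p-1)}\le\frac1{p^2}<p^{-1-1/p}.\qquad∎$$

**Proof of Theorem B.** Apply Theorem 1 with $p=1/s$ and $\phi=\psi^s$, and put $\mu=p^{p+1}\lambda$. Since $\lambda(\Omega)\le1$, (1) gives
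$$\psi\le\mu\le p^{p+1}\psi^s.$$
So $\mu$ dominates $\psi$, is $\psi$-continuous, and has mass at most $p^{p+1}=s^{-1-1/s}$.

It remains to check the numerical inequality $p^{p+1}<K_s$. By Jensen's inequality and $\log 2<0.7<e^{-1/3}$,
$$p(2^s-1)=\int_1^2(1/x)^{1-s}\,dx\le(\log2)^{1-s}\le e^{-(1-s)/3}.$$
With $u=p-1$, this gives $K_s+1=2(2^s-1)^{-p}\ge 2p^pe^{u/3}$. Moreover,
$$2e^{u/3}\ge2+\frac{u(6+u)}9\ge2+\frac{u^2}{1+u}=p+\frac1p,$$
where the middle inequality holds because $(6+u)(1+u)-9u=(u-1)^2+5>0$. Hence $K_s\ge p^{p+1}+p^{p-1}-1>p^{p+1}$. ∎

Some approximate values:

| | Bound in [2] | New bound |
|---|---|---|
| Theorem A, $p=2$ (lower bound) | $0.155$ | $0.354$ |
| Theorem A, $p=10$ (lower bound) | $0.000098$ | $0.079$ |
| Theorem B, $s=1/2$ (upper bound) | $10.66$ | $8$ |

## 4. Comparison with the original proof, and credit

Three ingredients come from [2]: the reduction to finite algebras, the choice of a measure of largest mass, and the use of Hölder's inequality to join two measures. All three are carried out in full above.

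The proof of Theorem A in [2] also needs the following steps:

1. It selects a worst-case submeasure by a further compactness argument.
2. It splits $\Omega$ using a maximal set for the specially chosen threshold $(2^p-1)^{-1/p}$.
3. It shows by calculus that this set carries at least half of the mass.
4. It applies the unknown optimal constant to the restriction of the submeasure to the complement.
5. It solves the resulting inequality for that constant by a second calculus argument.

Here all five are replaced by one choice, that of a set $F$ maximizing $\phi(F)^p/\lambda(F)$, followed by Bernoulli's inequality. The submeasure is never varied, and there is no threshold to choose.

For Theorem B, [2] repeats the whole argument with the reverse Hölder inequality, and then obtains continuity from Zorn's lemma and an ultrafilter limit. Neither argument is needed here, since domination and continuity are the two halves of (1).

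Two related ideas deserve mention, although no result about them is used. Inequality (2) is a set-function analogue of Pisier's domination theorem for $(p,1)$-summing operators on $C(K)$ [4, Theorem 2.4]. Step 2 is a nonlinear variant of an observation from combinatorial auctions: for a subadditive valuation, every subset of a most profitable bundle is worth at least its price (see Dobzinski [1]).

## 5. The new bound is asymptotically sharp

Let $\gamma_p$ be the largest constant that can replace $K_p$ in Theorem A.

**Proposition 2.** *For $1<p<\infty$,*
$$p^{-1-1/p}\le\gamma_p\le p^{-1}.$$
*In particular $\gamma_p\sim 1/p$ as $p\to\infty$, whereas $K_p\sim 2^{-p}/p$.*

**Proof.** The lower bound was proved in Section 3. For the upper bound we use a set system familiar from Topsøe's construction of a pathological submeasure [5], with a different cost function.

Fix $2\le k\le n$. Let $\Omega$ be the family of $k$-element subsets of $\{1,\dots,n\}$, and let $A_i=\{\omega\in\Omega:i\in\omega\}$. For $S\subset\Omega$ define
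$$\phi(S)=\min\sum_{i=1}^n|B_i|^{1/p},$$
where the minimum is over partitions of $S$ into possibly empty sets $B_i\subset A_i$.

Restricting partitions shows that $\phi$ is monotone. Merging partitions, and using $(x+y)^{1/p}\le x^{1/p}+y^{1/p}$, shows that $\phi$ is a submeasure. For the lower estimate, let $S,T$ be disjoint and let $(B_i)$ be optimal for $S\cup T$. Put $v_i=(|B_i\cap S|^{1/p},|B_i\cap T|^{1/p})\in\mathbb R^2$. Then
$$\phi(S\cup T)=\sum_i\|v_i\|_p\ge\Big\|\sum_i v_i\Big\|_p\ge\big(\phi(S)^p+\phi(T)^p\big)^{1/p}.$$

Let $d_i=\binom{n-i}{k-1}$, the number of $\omega\in\Omega$ with least element $i$. By symmetry, the union of any $j$ of the sets $A_i$ has $d_1+\dots+d_j$ elements. So in any admissible partition of $\Omega$, the $j$ largest sizes $|B_i|$ sum to at most $d_1+\dots+d_j$, with equality for $j=n$. In other words, $(d_i)$ majorizes $(|B_i|)$.

Karamata's inequality states that in this situation $\sum_i f(|B_i|)\ge\sum_i f(d_i)$ for every concave $f$. Therefore
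$$\phi(\Omega)\ge\sum_{i=1}^n d_i^{1/p}.$$

On the other hand, each point of $\Omega$ lies in exactly $k$ of the sets $A_i$, and $\phi(A_i)\le|A_i|^{1/p}=d_1^{1/p}$. So every measure $\lambda\le\phi$ satisfies
$$k\lambda(\Omega)=\sum_{i=1}^n\lambda(A_i)\le n\,d_1^{1/p}.$$
Normalizing $\phi$, we obtain
$$\frac1{\gamma_p}\ge\frac kn\sum_{i=1}^n\Big(\frac{d_i}{d_1}\Big)^{1/p}.$$

For fixed $k$, we have $d_i/d_1-(1-i/n)^{k-1}\to0$ uniformly in $i$ as $n\to\infty$. Hence
$$\frac1{\gamma_p}\ge k\int_0^1(1-x)^{(k-1)/p}\,dx=\frac{kp}{k-1+p}.$$
Letting $k\to\infty$ gives $\gamma_p\le1/p$. ∎

We do not determine the exact value of $\gamma_p$ for fixed $p$.
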